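\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}
\newtheorem{lemma}[Th]{Lemma}
\newtheorem{quest}{Question}

\def\FF{\mathcal{F}}
\def\GG{\mathcal{G}}
\def\TT{\mathcal{T}}
\def\DD{\mathcal{D}}

\title{Stabbing non-piercing sets: an explicit bound,\\ and why four points are not enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a non-piercing family of planar regions with independence number $\nu$ can be stabbed with fewer than $193\nu$ points, and that $6\nu$ points are sometimes necessary.
We also construct pairwise intersecting pseudo-disks that cannot be stabbed with four points, which settles a question of P\'alv\"olgyi and Z\'olomy.
As an application of the upper bound, we show that the facial cycles of an edge-maximal graph of girth at least $\ell$ on a surface of genus $g\ge1$ have length $O(g\ell)$, answering a question of Axenovich, Kie{\ss}le, Sagdeev and Zhukovskii.
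\end{abstract}

\section{Introduction}

By a \emph{region} we mean a compact connected subset of the plane that is bounded by finitely many disjoint Jordan curves.
A family $\FF$ of regions is \emph{non-piercing} if the difference $F\setminus G$ of any two members is connected.
The standard examples are families of \emph{pseudo-disks}, that is, of simply connected regions such that any two boundaries have at most two common points.
We write $\nu(\FF)$ for the maximum number of pairwise disjoint members of $\FF$, and $\tau(\FF)$ for the minimum number of points needed to pierce all members.

P\'alv\"olgyi and Z\'olomy \cite{PZ} proved that for non-piercing families $\tau$ is bounded by a function of $\nu$.
Huang, Qi, Rong and Xu \cite{HQRX} obtained $\tau=O(\nu^9)$, and Keller and Smorodinsky \cite{KS} obtained $\tau=O(\nu)$ with an unspecified constant.
What remains is to find the constant, and we bound it from both sides.

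\begin{Th}\label{thm:upper}
Every non-empty non-piercing family $\FF$ with finite independence number satisfies
\[
\tau(\FF)\le \frac{212e}{3}\,\nu(\FF)<193\,\nu(\FF).
\]
\end{Th}

The general position assumption of \cite{PZ}, that any two boundaries meet in finitely many points, is not needed here.

Pairwise intersecting disks can be pierced with four points, and this is sharp \cite{Danzer,Stacho}.
For pairwise intersecting pseudo-disks, a constant bound goes back to \cite{ANPPSS}.
Question 1 of \cite{PZ} asks whether four points suffice for pairwise intersecting non-piercing regions, or at least for pseudo-disks.
The answer is negative in both cases.

\begin{Th}\label{thm:lower}
\leavevmode
\begin{enumerate}
\item[(a)] There are $30$ pairwise intersecting pseudo-disks that cannot be pierced with four points.
\item[(b)] There is a finite non-piercing family of pairwise intersecting, simply connected regions in general position that cannot be pierced with five points.
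\end{enumerate}
\end{Th}

Taking disjoint copies, we see that the factor in Theorem \ref{thm:upper} cannot be lowered below $6$, or below $5$ for pseudo-disks, for any value of $\nu$.
We have not been able to determine the optimal factor.

The motivation of \cite{PZ} was a problem about graphs that are embedded in a surface, have girth at least $\ell$, and are edge-maximal subject to these two conditions.
Axenovich, Kie{\ss}le, Sagdeev and Zhukovskii \cite{AKSZ} showed that, for genus $g\ge 1$, the largest possible length of a facial cycle of such a graph lies between $g(\ell-5)$ and $24(2g+1)\ell^2$.
They asked whether it is $O(g\ell)$, and a bound of the form $c_g\ell$ was given in \cite{PZ}.
Our proof of Theorem \ref{thm:upper} extends to surfaces and gives the right order in both parameters.
Recall that the Euler genus of a sphere with $g$ handles is $2g$, and that of a sphere with $g$ crosscaps is $g$.

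\begin{Th}\label{thm:faces}
There is an absolute constant $K$ with the following property.
If $G$ is an edge-maximal graph of girth at least $\ell$ on a closed surface of Euler genus $\gamma$, then every facial cycle of $G$ has length at most $\bigl(2\gamma+K(\gamma^{3/4}+1)\bigr)\ell$.
\end{Th}

The three theorems are proved in Sections \ref{sec:upper}, \ref{sec:lower} and \ref{sec:faces}.

\medskip
\noindent\emph{Remarks.}
Linear bounds on $\tau$ in terms of $\nu$ were known earlier for pseudo-disks \cite{CH,MP} and for balls in graphs with an excluded minor \cite{balls}.
Like \cite{KS}, we first bound the fractional piercing number by the Clarkson--Shor method and then round it with an $\varepsilon$-net.
The new ingredient is the rounding step, Lemma \ref{lem:net}.
It also gives $\varepsilon$-nets of size less than $11.8/\varepsilon$ for all non-piercing families.
Even for disks, the best previous bound that we know of is $13.4/\varepsilon$, due to Bus, Garg, Mustafa and Ray \cite{BGMR}.

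\section{Proof of Theorem \ref{thm:upper}}\label{sec:upper}

Let $\FF$ be a finite non-empty family of non-empty subsets of a finite set $X$.
For $S\subset X$, the \emph{primal Delaunay graph} $\DD(S)$ has vertex set $S$, and $pq$ is an edge if $F\cap S=\{p,q\}$ for some $F\in\FF$.
For $\GG\subset\FF$, the \emph{dual Delaunay graph} $\DD^*(\GG)$ has vertex set $\GG$, and $FG$ is an edge if some point lies in $F$ and $G$ but in no other member of $\GG$.
We call $\FF$ \emph{$\gamma$-embeddable} if each of these graphs can be embedded in a surface of Euler genus at most $\gamma$.
In this case, by Euler's formula,
\begin{equation}\label{eq:euler}
\text{every $n$-vertex subgraph of a Delaunay graph has at most $3n+3\gamma$ edges.}
\end{equation}

We will also use Delaunay graphs of multisets of points or of sets, in which each copy is a separate vertex.
Property \eqref{eq:euler} remains true for them.
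Indeed, a copy of a repeated element can only be adjacent to another copy of the same element, and then only if there are exactly two copies.
So the graph consists of a subgraph of an ordinary Delaunay graph, some isolated edges, and some isolated vertices.

By compactness, it is enough to prove Theorem \ref{thm:upper} for finite families of regions.
We then let $X$ contain one point from each non-empty intersection of members, and restrict the regions to $X$.
This changes neither $\tau$ nor $\nu$.

The next lemma is due to Raman and Ray \cite{RR} for regions in general position.
We give a direct proof that avoids this assumption.
It uses a parity argument as in \cite{BPR,PZ}, and the strong Hanani--Tutte theorem \cite{Tutte}: a graph is planar if it has a drawing in which any two independent edges cross an even number of times.

\begin{lemma}\label{lem:planar}
A finite non-piercing family is $0$-embeddable.
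\end{lemma}

\begin{proof}
If the ends of each of two paths avoid the other path, then the parity of their number of crossings is well defined and stable under small perturbations. We first show the following.
\begin{itemize}
\item[$(*)$] If a path $\alpha\subset F$ has its ends outside $G$, and a path $\beta\subset G$ has its ends outside $F$, then $\alpha$ and $\beta$ cross evenly.
\end{itemize}
The sets $F\setminus G$ and $G\setminus F$ are connected and locally path-connected.
So we can close up $\alpha$ by a path in $F\setminus G$, and $\beta$ by a path in $G\setminus F$.
This creates no new intersections, and two closed curves in the plane cross evenly. This proves $(*)$.

Draw each edge of $\DD(S)$ inside a region that defines it.
By $(*)$, independent edges cross evenly, so $\DD(S)$ is planar.

For each edge $FG$ of $\DD^*(\GG)$, fix a point $y_{FG}$ that defines it.
Choose a base point in each $F\in\GG$, and a path $\alpha_{FG}\subset F$ from it to $y_{FG}$ for each neighbour $G$ of $F$.
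After a small perturbation, the curves $\alpha_{FG}\cup\alpha_{GF}$ form a drawing of $\DD^*(\GG)$ in general position.

Fix two vertices $F\ne H$.
For a neighbour $G\ne H$ of $F$ and a neighbour $J\neq F$ of $H$, let $c(G,J)\in\mathbb Z_2$ be the crossing parity of $\alpha_{FG}$ and $\alpha_{HJ}$.
Applying $(*)$ to the unperturbed paths $\alpha_{FG}\cup\alpha_{FG'}$ and $\alpha_{HJ}\cup\alpha_{HJ'}$, we get
\[
c(G,J)+c(G',J)+c(G,J')+c(G',J')=0.
\]
Hence $c(G,J)=a(\alpha_{FG},H)+a(\alpha_{HJ},F)$ for suitable values $a(\cdot,\cdot)\in\mathbb Z_2$.
Choose such values for every pair $\{F,H\}$, and put $\sigma(FG,H)=a(\alpha_{FG},H)+a(\alpha_{GF},H)$.
The crossing parity of two independent edges $FG$ and $HJ$ is then
\[
\sigma(FG,H)+\sigma(FG,J)+\sigma(HJ,F)+\sigma(HJ,G).
\]
Whenever $\sigma(FG,H)=1$, pull the edge $FG$ over the vertex $H$.
This changes the crossing parity of $FG$ with exactly the edges at $H$.
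In the end all independent edges cross evenly, so $\DD^*(\GG)$ is planar.
\end{proof}

Let $\tau^*(\FF)$ be the least total weight of a non-negative weighting of $X$ that gives each member weight at least $1$.
The following lemma is a weighted form of the Clarkson--Shor argument \cite{CS} used in \cite{PZ,KS}.

\begin{lemma}\label{lem:frac}
If $\FF$ is $\gamma$-embeddable and $\nu=\nu(\FF)$, then $\tau^*(\FF)\le 6e\nu+\sqrt{6e\nu\gamma}$.
\end{lemma}

\begin{proof}
By linear programming duality, there are weights $\lambda_F\ge0$ with sum $W=\tau^*(\FF)$ such that $d(y):=\sum_{F\ni y}\lambda_F\le1$ for every point $y$.
Let $Q=\sum\lambda_F\lambda_G$, where the sum is over all ordered pairs with $F\cap G\ne\emptyset$, including those with $F=G$.
The Motzkin--Straus theorem \cite{MS}, applied to the disjointness graph of $\FF$, gives $Q\ge W^2/\nu$.

Independently for each $F$, take a Poisson number of copies of $F$ with mean $\lambda_F$, and consider the dual Delaunay graph of this multiset.
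Let $y\in F\cap G$.
If $F\neq G$, then with probability $\lambda_F\lambda_Ge^{-d(y)}$ the copies containing $y$ are exactly one copy of $F$ and one of $G$.
If $F=G$, then with probability $\frac12\lambda_F^2e^{-d(y)}$ they are exactly two copies of $F$.
So the expected number of edges is at least $Q/(2e)$.
By \eqref{eq:euler}, it is at most $3W+3\gamma$.
Therefore $W^2\le 6e\nu(W+\gamma)$, which implies the claim.
\end{proof}

To round a fractional solution, we draw random points one after the other and keep the first point that falls into each set.
We estimate the number of points kept by exploiting the symmetry of the sample, in the spirit of backwards analysis \cite{Seidel}.

\begin{lemma}\label{lem:net}
Let $\FF$ be $\gamma$-embeddable, and let $\mu$ be a probability measure on $X$ with $\mu(F)\ge1/W$ for all $F\in\FF$.
Then $\FF$ can be pierced with at most $16W+7\sqrt{\gamma W}$ points of the support of $\mu$.
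If $\gamma=0$, then $\frac{106}{9}W$ such points suffice.
\end{lemma}

\begin{proof}
Note that $W\ge1$. Let $x_1,x_2,\dots$ be independent points with distribution $\mu$.
Call a term of a finite sample \emph{private} if some member of $\FF$ contains it and contains no other term.
Let $p_n$ be the probability that $x_{n+1}$ is private in $x_1,\dots,x_{n+1}$.
This is exactly the probability that $x_{n+1}$ is the first term of the sequence in some member of $\FF$.
Almost surely these first terms pierce $\FF$, and there are at most $|\FF|$ of them.
So $\sum_{n\ge0}p_n$ is finite, and it is enough to bound this sum.

We estimate the expected number of edges in the primal Delaunay graph of $x_1,\dots,x_{n+2}$.
Suppose that $x_{n+1}$ is private among the first $n+1$ terms, and fix a set $F$ showing this.
With probability at least $1/W$ we have $x_{n+2}\in F$, and then $x_{n+1}x_{n+2}$ is an edge.
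By symmetry, the expected number of edges is at least $\binom{n+2}2p_n/W$.

For an upper bound, we split the edges into two types.
The expected number of private terms is $(n+2)p_{n+1}$.
So by \eqref{eq:euler}, the expected number of edges between two private terms is at most $3(n+2)p_{n+1}+3\gamma$.
Every other edge has the form $x_ax_b$ where $x_a$ is not private.
In this case $x_a$ becomes private when $x_b$ is deleted.
Deleting a term never destroys the privacy of another one, so for a fixed ordered pair $(a,b)$ this event has probability $p_n-p_{n+1}$.
Thus the expected number of such edges is at most $(n+2)(n+1)(p_n-p_{n+1})$.

Comparing the two estimates and dividing by $(n+2)(n+1)$, we obtain
\begin{equation}\label{eq:rec}
\frac{p_n}{2W}\le\frac{3p_{n+1}}{n+1}+(p_n-p_{n+1})+\frac{3\gamma}{(n+1)(n+2)}.
\end{equation}

First let $\gamma=0$, and put $q=1-\frac1{2W}$ and $k=\lfloor6W\rfloor\ge6$.
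For $n\ge3$, inequality \eqref{eq:rec} says that $p_{n+1}/\binom{n+1}3\le q\,p_n/\binom n3$.
Hence $p_{k+j}\le q^j\binom{k+j}3/\binom k3$ for all $j\ge0$.
With $y=q/(1-q)=2W-1$, we have
\[
\binom{k+j}3=\sum_{i=0}^3\binom k{3-i}\binom ji
\qquad\text{and}\qquad
\sum_{j\ge0}\binom jiq^j=2Wy^i.
\]
As $k-2>3y$, it follows that
\begin{align*}
\sum_{n\ge0}p_n&\le k+2W\left(1+\frac{3y}{k-2}+\frac{6y^2}{(k-1)(k-2)}+\frac{6y^3}{k(k-1)(k-2)}\right)\\
&\le 6W+2W\left(1+1+\frac23+\frac29\right)=\frac{106}9W.
\end{align*}

For arbitrary $\gamma$, let $k$ be the integer part of $\max\{12W,\sqrt{12\gamma W}\}$.
Then $3/(n+1)\le1/(4W)$ for $n\ge k$, so summing \eqref{eq:rec} over $n\ge k$ gives
\[
\frac1{4W}\sum_{n\ge k}p_n\le 1+\frac{3\gamma}{k+1}.
\]
Consequently, $\sum_{n\ge0}p_n\le k+4W+\sqrt{12\gamma W}\le16W+7\sqrt{\gamma W}$.
\end{proof}

Normalizing an optimal weighting of $X$, we can apply Lemma \ref{lem:net} with $W=\tau^*(\FF)$.
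Together with Lemmas \ref{lem:planar} and \ref{lem:frac}, this gives $\tau(\FF)\le\frac{106}9\cdot6e\,\nu(\FF)$, and Theorem \ref{thm:upper} is proved. \qed

\medskip
The bound on $\varepsilon$-nets stated in the introduction is the case $W=1/\varepsilon$, with $\mu$ uniform on the given point set.

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

Both examples are obtained by thickening subtrees of a plane graph, much as graph neighbourhoods are thickened in \cite{PZ}.
We first reduce the geometry to a combinatorial condition.

Let $G$ be a plane graph, and let $\TT$ be a finite family of vertex sets, each of which induces a tree.
At every vertex, fix a linear order on the members of $\TT$ that contain it.
We say that $T$ is \emph{above} $T'$ at $v$ if $v\in T$, and either $v\notin T'$ or $T$ is higher than $T'$ in the order at $v$.
An edge \emph{switches} $T$ and $T'$ if it has an end in $T\cap T'$, and $T$ is above $T'$ at one of its ends while $T'$ is above $T$ at the other.

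\begin{lemma}\label{lem:thicken}
Suppose that for any two members $T,T'$, each component of $G[T\cap T']$ is incident with at most one edge that switches them.
Then there is a non-piercing family $\{R_T:T\in\TT\}$ of simply connected regions in general position, in which a subfamily has a common point if and only if the corresponding trees have a common vertex.
If every $G[T\cap T']$ is connected, then these regions are pseudo-disks.
\end{lemma}

\begin{proof}
Put $f_T(v)=-1$ for $v\notin T$.
For $v\in T$, choose $f_T(v)\in(0,1)$ so that higher members get strictly larger values.
Extend $f_T$ linearly along the edges.
The set $\{f_T\ge0\}$ is a topological tree: it consists of $G[T]$ and an initial piece, shorter than half, of each edge leaving $T$.

A thin closed neighbourhood $N$ of $G$ is the mapping cylinder of a projection $\pi\colon\partial N\to G$ that is two-to-one over the interior of each edge.
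Write the points of $N$ as $(p,s)$, where $p\in\partial N$, $0\le s\le1$ and $(p,0)=\pi(p)$.
Define
\[
R_T=\{(p,s): s\le f_T(\pi(p))\}.
\]
This is a closed topological disk, bounded by the points with $s=f_T(\pi(p))$.

If $(p,s)\in R_T$ and $\pi(p)$ lies on an edge, then $T$ contains every end of this edge that is nearest to $\pi(p)$, and $f_T\ge0$ between that end and $\pi(p)$.
This proves the claim about common points.
It also shows that the components of $R_T\cap R_{T'}$ correspond to those of $G[T\cap T']$.

The boundaries of $R_T$ and $R_{T'}$ meet only over the points of $G$ where $f_T=f_{T'}\ge0$.
By linearity, there is exactly one such point on each switching edge, and there are no others.
At this point the common value is positive and $f_T-f_{T'}$ changes sign, so the boundaries cross twice over it, once on each side of the edge.
Thus each component of $R_T\cap R_{T'}$ contains either no crossing or exactly two.

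If a component contains no crossing, then one region lies in the interior of the other, and both differences are connected.
Otherwise every component is a lens, cut off from $R_T$ by a single arc of $\partial R_{T'}$, and vice versa.
Removing finitely many disjoint lenses of this kind from a disk leaves it connected, so the family is non-piercing.
If there is only one component, then the two boundaries meet at most twice.
\end{proof}

In both constructions the trees come in \emph{clusters} of similar members.
The members of a cluster reach a neighbouring cluster through different \emph{contact vertices}, so a point placed at a contact pierces only one of them.

\begin{proof}[Proof of Theorem \ref{thm:lower}(a)]
Throughout, $i\in\mathbb Z_3$ and $j,k\in\{1,\dots,5\}$.
Start with a plane octahedron with opposite triangles $z_0z_1z_2$ and $b_{0,1}b_{1,1}b_{2,1}$, in which $z_i$ is adjacent to $b_{i,1}$ and $b_{i+1,1}$.
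In the face $z_ib_{i,1}b_{i+1,1}$, draw a path $P_i=b_{i,1}b_{i,2}\dots b_{i,5}$, and join each of its new vertices to both $z_i$ and $b_{i+1,1}$.
Subdivide each edge $b_{i,j}z_i$ by a vertex $x_{i,j}$, and each edge $b_{i,j}b_{i+1,1}$ by a vertex $y_{i,j}$.
Finally, replace the edge $z_ib_{i+1,1}$ by five parallel paths $z_iw_{i,j}b_{i+1,1}$.
The result is a plane graph, and the $x_{i,j}$, $y_{i,j}$, $w_{i,j}$ are its contact vertices.

Write $X_i=\{x_{i,1},\dots,x_{i,5}\}$, and define $Y_i$ and $W_i$ similarly.
Consider the $30$ induced trees
\begin{align*}
B_{i,j}&=V(P_i)\cup Y_{i-1}\cup W_{i-1}\cup\{x_{i,j},y_{i,j}\},\\
E_{i,j}&=\{z_{i-1},z_i\}\cup X_{i-1}\cup X_i\cup\{w_{i,j}\}.
\end{align*}
They form six clusters $B_i=\{B_{i,j}\}_j$ and $E_i=\{E_{i,j}\}_j$.
We call $B_{i,j}$ the \emph{owner} of $x_{i,j}$ and $y_{i,j}$, and $E_{i,j}$ the owner of $w_{i,j}$.

The orders are defined as follows.
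At $b_{i,k}$, the tree $B_{i,j}$ is higher the smaller $|k-j-\frac13|$ is.
At $z_i$, all members of $E_i$ are higher than all members of $E_{i+1}$, and within a cluster a smaller second index is higher.
At the vertices of $Y_{i-1}\cup W_{i-1}$ we copy the order from $b_{i,1}$, and at the vertices of $X_i$ we copy it from $z_i$.
At every contact vertex, the owner is put at the bottom.

We check that any two trees have a non-empty connected intersection and exactly one switching edge.
\begin{itemize}
\item For $j<k$, the trees $B_{i,j}$ and $B_{i,k}$ meet in $V(P_i)\cup Y_{i-1}\cup W_{i-1}$.
The first is above the second on an initial part of $P_i$ containing $b_{i,j}$, and the second is above the first on the rest, which contains $b_{i,k}$.
Only the edge between these two parts switches them.
\item For $j<k$, the trees $E_{i,j}$ and $E_{i,k}$ meet in $\{z_{i-1},z_i\}\cup X_{i-1}\cup X_i$, where the first is above the second.
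Only $z_iw_{i,k}$ switches them.
\item The trees $E_{i,j}$ and $E_{i+1,k}$ meet in $\{z_i\}\cup X_i$, where the first is above the second.
Only $z_iz_{i+1}$ switches them.
\item Every other pair meets in a single contact vertex, which is owned by one of the two.
Namely, $B_{i,j}$ meets $B_{i+1,k}$ in $y_{i,j}$, it meets $E_{i,k}$ and $E_{i+1,k}$ in $x_{i,j}$, and it meets $E_{i-1,k}$ in $w_{i-1,k}$.
Of the two edges at this vertex, only the one in the owner switches them.
\end{itemize}
So Lemma \ref{lem:thicken} gives pairwise intersecting pseudo-disks.

Each vertex lies in all members of one cluster $B_i$, or in all members of two clusters $E_i,E_{i+1}$, and besides these it lies in at most one tree.
Suppose that four vertices pierce all the trees.
Since a cluster has five members, each cluster must be pierced entirely by one of the four vertices.
This requires three vertices for $B_0,B_1,B_2$ and two more for $E_0,E_1,E_2$, a contradiction.
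\end{proof}

For the second example we allow disconnected intersections.
This lets us wrap a cluster around a cycle, so that it needs two points on its own.

\begin{proof}[Proof of Theorem \ref{thm:lower}(b)]
Take a plane $K_4$ on the vertices $A,B,C,D$, oriented as
\[
A\to B,\quad B\to C,\quad C\to A,\quad C\to D,\quad D\to A,\quad D\to B.
\]
Each vertex $U$ will give a cluster with members $1,\dots,m_U$.
We replace $U$ by a path or a cycle, called its \emph{core}, whose vertices are numbered consecutively from $1$.
Vertex $j\le m_U$ of the core is the \emph{root} of member $j$.
We replace each edge $U\to V$ by a bundle of $m_U$ \emph{arms} drawn side by side, one owned by each member of $U$.
An arm consists of an edge from the root of its owner to a new vertex, the \emph{fork}, and two paths of length two from the fork to the core of $V$.
The middle vertices of these two paths are contact vertices.

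For $C$ and $D$, the core is a path with six vertices, and there are six members.
The two outgoing bundles leave on the two sides of the path, and all incoming arms end at vertex $1$.
To each member $j$ we assign the integer interval $I_j=[1,6]$.

Next we define the core of $A$, and then that of $B$.
In each case the number of incoming arms is already known, and we denote it by $n/2$.
The cluster has $m=6(n+2)$ members, and its core is a cycle of length $L=m+n$, with all arms drawn outside it.
The $n$ paths of the incoming arms end at the vertices $m+1,\dots,m+n$, one at each.
Partition the cycle into the $n+2$ \emph{blocks}
\[
\{7,\dots,m\},\ \{m+1\},\ \dots,\ \{m+n\},\ \{1,\dots,6\},
\]
and the members into $n+2$ consecutive groups of six.
The $t$-th group will omit the $t$-th block.
Accordingly, we put $I_j=[1-n,6]$ in the first group, $I_j=[i+1-n,m+i-1]$ in the group omitting $m+i$, and $I_j=[7,L]$ in the last group.
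These intervals are read modulo $L$, and $j\in I_j$ always holds.
If the translates $I_j+sL$, $s\in\mathbb Z$, are listed in the order of their roots $j+sL$, then both their left and their right endpoints are non-decreasing.

This defines a plane graph.
Member $j$ of a cluster consists of the core vertices given by $I_j$, the contact vertices adjacent to these, and the forks and contact vertices of its own arms.
It induces a tree.
At a core vertex, member $j$ is higher the smaller $|x-j-\frac13|$ is, where $x\in I_j$ represents that vertex.
In particular, each member is the highest at its own root.
At a contact vertex we copy the order from the adjacent core vertex, and put the owner at the bottom.

Two members of the same cluster intersect, as each omits at most one block.
A component of their intersection consists of pendant contact vertices and an interval $I\cap I'$, where $I$ and $I'$ are their intervals, possibly translated by multiples of $L$.
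Let the corresponding roots be $r<r'$.
By the monotonicity of the endpoints, a core vertex immediately to the left of $I\cap I'$ is not in the second member, and one immediately to the right is not in the first.
Within $I\cap I'$, the first member is above the second to the left of $\frac{r+r'}2+\frac13$, and the second is above the first to the right of it.
So at most one core edge incident with this component switches them.
No edge at a contact vertex switches them, and neither does an edge from a root to a fork.

Now take a member $T$ of $U$ and a member $T'$ of $V$, where $U\to V$.
Their intersection consists of those contact vertices of the arm of $T$ towards $V$ that belong to $T'$.
There is at least one, since $T'$ omits at most one of the vertices at which incoming arms end, and omits none if its core is a path.
Each of these contact vertices is a component of the intersection, and only its edge to the fork switches $T$ and $T'$.
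So Lemma \ref{lem:thicken} gives a pairwise intersecting non-piercing family.

Assign each core vertex to its own cluster, each contact vertex to the cluster of the adjacent core, and each fork to the cluster of its owner.
A vertex lies in at most one member outside the cluster to which it is assigned.
Moreover, a vertex assigned to $A$ or $B$ is missed by at least six members of that cluster.
Given five vertices, either one of $C,D$ is assigned none of them, or one of $A,B$ is assigned at most one.
In both cases, six members of that cluster miss all the given vertices assigned to it.
The remaining vertices pierce at most five of these six members, so the family is not pierced.
\end{proof}

\section{Face lengths on surfaces}\label{sec:faces}

For a non-empty set $S$ of vertices of a connected graph, assign every vertex to the nearest element of $S$, breaking ties by a fixed order on $S$.
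The resulting \emph{Voronoi cells} are connected, since a cell contains all shortest paths from its vertices to its centre.
The next lemma uses the standard contraction of these cells; compare \cite{CEV,balls}.

\begin{lemma}\label{lem:balls}
Let $H$ be a connected graph on a surface of Euler genus $\gamma$.
Then every family of pairwise intersecting balls of the same radius in $H$ can be pierced with $O(1+\gamma^{3/4})$ vertices.
\end{lemma}

\begin{proof}
Let $r$ be the radius, and let $S$ be a set of vertices.
Join $p,q\in S$ if there is a vertex $c$ such that $p$ and $q$ are exactly the elements of $S$ within distance $r$ of $c$.
Every primal Delaunay graph of the family is a subgraph of a graph of this form.
So is every dual one, with $S$ being a set of centres.

If $x$ lies on a shortest path from $c$ to $p$, then for every $s\in S\setminus\{p,q\}$ we have $d(x,s)>r-d(c,x)\ge d(x,p)$.
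The same holds with $p$ and $q$ exchanged.
Thus there is a walk from $p$ through $c$ to $q$ that stays in the cells of $p$ and $q$, and these two cells are adjacent.
Hence all Delaunay graphs are minors of $H$, and the family is $\gamma$-embeddable.
Lemma \ref{lem:frac} with $\nu=1$ gives $\tau^*=O(1+\sqrt\gamma)$, and Lemma \ref{lem:net} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:faces}]
We follow the outline of \cite{PZ}, with Euler's formula in place of Davenport--Schinzel sequences.
Let $C$ be a facial cycle of length $m$.
As observed in \cite{AKSZ}, any two vertices of $C$ are at distance at most $\ell-2$, since otherwise they could be joined inside the face.
From now on we may assume that the face is a disk, as replacing it by one does not increase the Euler genus.

Subdivide every edge of the component containing $C$ once.
Call the resulting graph $H$ and the subdivided cycle $C'$, and put $r=\ell-1$.
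Any two vertices of $C'$ are at distance at most $2r$, so the balls of radius $r$ around them pairwise intersect.
By Lemma \ref{lem:balls}, there is a set $Z$ of $t=O(1+\gamma^{3/4})$ vertices such that every vertex of $C'$ is within distance $r$ of $Z$.

The girth of $H$ is at least $2r+2$, so each ball of radius $r$ induces a tree.
In particular, $C'$ does not lie in a single Voronoi cell of $Z$.
The cells therefore cut $C'$ into $s\ge2$ maximal arcs.
Each arc is a path in a tree of radius at most $r$, so it has at most $2r+1$ vertices.
It follows that $2m\le s(2\ell-1)$, and hence $m\le s\ell$.

Place a new vertex $o$ in the face, and join it to one vertex of each arc.
Contract a spanning tree of each cell that meets $C'$, and keep only the edges at $o$ and their ends.
We get a connected bipartite multigraph with $s$ edges and at most $t+1$ vertices.
Its embedding determines a cellular embedding of Euler genus at most $\gamma$ with the same facial walks.
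Consecutive edges at $o$ lead to different cells, so every facial walk has length at least four.
Euler's formula gives $(t+1)-s+s/2\ge2-\gamma$.
Therefore $m\le(2\gamma+2t-2)\ell$, as required.
\end{proof}

\subsection*{Concluding remarks and open questions}

The best factor in Theorem \ref{thm:upper} lies between $6$ and $193$, and we expect the lower bound to be nearer to the truth.

\begin{quest}
Does every non-piercing family satisfy $\tau\le6\nu$? Is this true at least when $\nu=1$?
\end{quest}

Lee \cite[Theorem 2.3]{Lee} recently proved that four points pierce any finite family of contractible compact planar polyhedra with non-empty, path-connected pairwise intersections, provided that three of any four members have a common point.
Theorem \ref{thm:lower}(a) shows that this last condition cannot be dropped even for pseudo-disks.
His cohomological method may be a way to approach the following question.

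\begin{quest}
Can every family of pairwise intersecting pseudo-disks be pierced with five points?
\end{quest}

\end{document}
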